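\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A sharp hidden-unit threshold and consistent thermodynamics\\ for the Ising model in restricted Boltzmann machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restricted Boltzmann machines (RBMs) trained on Ising configurations have been used to estimate the entropy and the critical temperature $T_c$ through their pseudo-likelihood. It has remained unclear how many hidden units the Boltzmann distribution requires, and how accurate such estimates can be. We prove that the threshold is one hidden unit for every two spins, in every dimension and at every finite temperature. Below it, the visible energy has an extensive worst-case error for any choice of weights. The likelihood and the pseudo-likelihood also stay an extensive amount above their optimal values, provided that the weight matrix is the sum of an arbitrarily strong sparse part and a weak dense part of bounded norm. At the threshold, a known construction makes all three errors arbitrarily small. For an accurate machine, however, the pseudo-likelihood misses the critical entropy of the $2d$ model by $17\%$. We replace it with an estimator built from the same single-flip energy differences, whose error is controlled by the excess loss per spin, uniformly in system size and through the critical point. In $2d$ this estimator locates $T_c$ to within the order of the excess loss or the inverse linear size, whichever is larger.
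\end{abstract}

\maketitle

\section{Introduction}

Statistical physics provides machine learning with data whose distribution is known exactly, so that what a network has learned can be checked against the truth~\cite{carleo}. The restricted Boltzmann machine (RBM)~\cite{smolensky} and the Ising model are the standard pair for such tests. Trained RBMs reproduce thermal averages on small lattices~\cite{torlai,morningstar}, reveal the nearest-neighbor couplings~\cite{cossu}, and develop localized filters~\cite{harsh}. Gu and Zhang~\cite{gu} trained RBMs with $n_h=400$ to $2500$ hidden units on $N=4096$ spins. They used the pseudo-likelihood as an estimate of the entropy, and obtained $T_c$ from its derivative to about $1$--$3\%$. Curiously, their smallest machine gave the best entropy.

The theory of RBM size consists mostly of constructions. One hidden unit can carry all the bonds of one spin~\cite{montufar,pei}, so $N/2$ units suffice on a bipartite lattice. Dense small weights can be trained to fit certain Ising models, using a high power of $N$ hidden units~\cite{khoo}. In the other direction, rank and entanglement arguments constrain exact representations~\cite{deng,chen}, and linear hidden units lead to a low-rank approximation problem~\cite{bulso}. Superpolynomial lower bounds concern much harder targets, such as the inner product modulo two~\cite{martens,reinhart}. To our knowledge, no earlier result identifies how many binary hidden units are needed for the error \emph{per spin} to vanish, which is the accuracy relevant to thermodynamics.

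Entropy can be estimated from autoregressive or diffusion models~\cite{wu,janik,foresti}, or by annealed importance sampling of an RBM~\cite{pratpou}. The pseudo-likelihood is attractive because it needs only single-spin conditional probabilities. Its ideal value, however, is the erasure entropy~\cite{verdu,vanenter}, which lies below the entropy. Two questions therefore remain. First, how large must an RBM be to encode the Ising distribution? Second, can its single-spin conditionals give the correct entropy and $T_c$, with a guarantee?

In this article, we show that the threshold is $n_h/N=1/2$, and we construct estimators with explicit error bounds. The models and loss functions are defined in Sec.~\ref{sec:model}. Section~\ref{sec:result} presents the results on the visible energy, the filters and the entropy. Proofs follow the conclusion, in the Appendices. The work is entirely analytical.

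\section{Models and Methods}
\label{sec:model}

\subsection{Ising model}

Consider spins $v_j=\pm1$ on a periodic hypercubic lattice of $N=L^d$ sites, with $L\ge4$ even. Let $A$ be the adjacency matrix, let $X$ and $Y$ be the two sublattices, and set $k_B=1$. At coupling $K=J/T>0$ the Boltzmann distribution is
\begin{equation}
p_K(v)=e^{H(v)}/Z_K,\qquad H(v)=\tfrac12K\,v^TAv .
\end{equation}
Averages over $p_K$ are written $\langle\cdots\rangle$. The local field on spin $j$ is $\eta_j=K(Av)_j$. We define
\begin{equation}
\psi(K)=\frac{\ln Z_K}{N},\qquad \epsilon(K)=\psi'(K),\qquad s=\frac SN=\psi-K\epsilon .
\end{equation}
The internal energy per spin is $-J\epsilon$. The function $\epsilon$ is nondecreasing, with $\epsilon(0)=0$ and $\epsilon\le d$.

\subsection{Restricted Boltzmann machine}

An RBM has a real $n_h\times N$ weight matrix $W$, whose rows are called filters, and biases $b$ and $c$. Summing over hidden units $h_a=\pm1$ gives $p_\theta(v)\propto e^{F(v)}$, where $-F$ is the visible energy:
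\begin{equation}
F(v)=b\cdot v+\sum_{a=1}^{n_h}\phi(z_a),\qquad z=Wv+c,\qquad \phi(z)=\ln(2\cosh z).
\end{equation}
This formula defines a convex function on all of $\mathbb R^N$. For a function of the spins, let $\partial_jf=\frac12[f|_{v_j=1}-f|_{v_j=-1}]$. The local field of the RBM is $g_j=\partial_jF$. It does not depend on $v_j$, and
\begin{equation}
p_\theta(v_j|v_{k\ne j})=\tfrac12(1+v_j\tanh g_j).
\end{equation}
The same formula with $\eta_j$ in place of $g_j$ holds for $p_K$.

\subsection{Loss functions}

The negative log likelihood and its single-spin counterpart, the pseudo-likelihood~\cite{besag}, are
\begin{equation}
\mathcal L=-\langle\ln p_\theta(v)\rangle,\qquad
\widetilde{\mathcal L}=-\sum_j\langle\ln p_\theta(v_j|v_{k\neq j})\rangle .
\end{equation}
When $p_\theta=p_K$ they equal the entropy $S$ and the erasure entropy $\widetilde S=N\tilde s$, respectively. The excess losses per spin,
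\begin{equation}
\delta=(\mathcal L-S)/N,\qquad \tilde\delta=(\widetilde{\mathcal L}-\widetilde S)/N,
\end{equation}
are nonnegative. In particular, $N\delta$ is the Kullback--Leibler divergence $D_{\rm KL}(p_K\|p_\theta)$. We measure the error of the visible energy by $\osc(F-H)$, the maximum minus the minimum of $F-H$ over all configurations. This ignores the arbitrary additive constant.

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ and $|\cdot|_\infty$ for the other usual vector norms, and $\|\cdot\|$ for the operator norm.

\section{Results and Discussion}
\label{sec:result}

\subsection{Visible energy}

The upper bound on $n_h$ is the construction of Refs.~\cite{montufar,pei}. Assign one hidden unit to each $j\in X$, with input $z_j=W_0v_j+\eta_j(v)$, and set $b=0$. Since $\phi(z)=v_jz+\ln(1+e^{-2v_jz})$ and $\sum_{j\in X}v_j\eta_j=H$,
\begin{equation}
F=H+\frac{NW_0}{2}+\sum_{j\in X}\ln\left(1+e^{-2W_0-2v_j\eta_j}\right).
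\label{eq:copy}
\end{equation}
Each logarithm lies between $0$ and $x_0=e^{4dK-2W_0}$. Hence $\delta\le\osc(F-H)/N\le x_0/2$. Also $|g_j-\eta_j|\le dx_0$, which gives $\tilde\delta\le(dx_0)^2/2$. With $n_h=N/2$, all three errors thus vanish as $W_0\to\infty$, uniformly in $L$.

Our first result shows that no choice of weights achieves a lower density. Let $n(\sigma)$ be the number of eigenvalues of $A$ that are at least $\sigma$.

\begin{theorem}\label{th:energy}
For every RBM and every $\sigma>0$,
\begin{equation}
\osc(F-H)\ \ge\ K\sigma\,[\,n(\sigma)-\rank W\,]\ \ge\ K\sigma\,[\,n(\sigma)-n_h\,].
\end{equation}
\end{theorem}

The eigenvalues of $A$ are $2\sum_{i=1}^d\cos\omega_i$, where $\omega$ runs over the lattice wave vectors. Their limiting distribution is symmetric and has no atom, so
\begin{equation}
\lim_{\sigma\downarrow0}\lim_{L\to\infty}n(\sigma)/N=\tfrac12 .
\label{eq:half}
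\end{equation}
The error is therefore extensive whenever $n_h\le\alpha N$ with $\alpha<1/2$.

The proof (Appendix~\ref{ap:energy}) uses the fact that $F$ is convex, and linear along the kernel of $W$. A large kernel contains a direction in which $H$ changes in a way that no such function can follow. The bound also applies at finite size. On the $64\times64$ lattice of Ref.~\cite{gu}, $A$ has $126$ zero eigenvalues and $1985$ positive ones, so the machines with $n_h=400$, $900$ and $1600$ all lie below it.

\subsection{Filters and hidden layer}

Theorem~\ref{th:energy} leaves open the possibility that a small machine fails only on configurations that never occur in equilibrium. Training would not detect such a failure. The next theorem excludes this possibility for filters made of a localized part and a diffuse background, the two kinds of structure reported in trained machines~\cite{gu,harsh}.

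\begin{theorem}\label{th:loss}
Fix $d$, $K>0$, $\alpha<1/2$, an integer $r\ge1$ and a constant $C_0$. There are $\gamma_0,\delta_0>0$ and $L_0$ with the following property. Suppose that $L\ge L_0$, $n_h\le C_0N$ and $W=U+R$, where
\begin{enumerate}
\item[(i)] $U$ has at most $\alpha N$ nonzero rows, and at most $r$ nonzero entries in each row and column;
\item[(ii)] $\|R\|\le C_0$ and $\max_{a,j}|R_{aj}|\le\gamma_0$.
\end{enumerate}
Then $\delta\ge\delta_0$ and $\tilde\delta\ge\delta_0$.
\end{theorem}

The biases and the nonzero entries of $U$ may be arbitrarily large, and the spins in a row of $U$ need not be close on the lattice. Condition (ii) holds with high probability, for example, for independent centered Gaussian weights of variance $O(1/N)$. The machine in Eq.~(\ref{eq:copy}) has this form with $\alpha=1/2$, $r=2d+1$ and $R=0$. For each $r\ge2d+1$, the threshold for both losses is therefore exactly $1/2$, in both phases and at $T_c$.

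Theorem~\ref{th:loss} also constrains the shape of the filters, because only the rows of $U$ are counted. Adding any $O(N)$ number of purely diffuse filters does not lower the threshold. Within this class, an accurate machine must have about $N/2$ filters with a localized part.

The reason is that a diffuse filter saturates when the spins are weakly polarized along it. This nonlinear response is absent from the Ising local field, and a linear number of other filters cannot cancel it. A small loss thus forces the diffuse weights to act, on average, only as shifts of the biases. What remains is a sparse machine. Its accuracy on equilibrium configurations extends to all configurations at most sites, and the convexity argument then applies. The proof is in Appendix~\ref{ap:loss}.

\subsection{Pseudo-likelihood and entropy estimation}

The error of the entropy estimate of Ref.~\cite{gu} is, by definition of $\tilde\delta$,
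\begin{equation}
\widetilde{\mathcal L}/N-s=\tilde\delta-(s-\tilde s).
\end{equation}
For the infinite square lattice at $T_c$, the known exact results give $s=0.3065$ and $\tilde s=0.2534$ (Ref.~\cite{vanenter} and Appendix~\ref{ap:entropy}). An accurate machine therefore underestimates the entropy by $17\%$. The estimate is right only for an inaccurate machine with $\tilde\delta\approx0.053$. This cancellation offers an explanation of why the smallest machine in Ref.~\cite{gu} performed best.

The bias can be removed by using a different function of the same local fields. Choose $G\ge2dK$, let $\bar g_j$ be $g_j$ clipped to $[-G,G]$, and define
\begin{equation}
\hat\epsilon=\frac1{4NK}\sum_j\left\langle 2v_j\bar g_j+1-e^{-2v_j\bar g_j}\right\rangle .
\label{eq:est}
\end{equation}
Before clipping, $2v_jg_j$ is the change in visible energy when spin $j$ is flipped. Equation~(\ref{eq:est}) applies the variational bound of Nguyen, Wainwright and Jordan~\cite{nwj} to $p_K$ and its image under a spin flip. Its exponential term is related to the interaction screening objective~\cite{vuffray}.

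Now take one machine at each coupling $K_k=k\tau$, $k=1,\dots,n$, and use a common $G\ge2dK_n$. With $\hat\epsilon_0=0$, trapezoidal thermodynamic integration gives
\begin{equation}
\hat\psi(K_k)=\ln2+\frac\tau2\sum_{i=1}^k(\hat\epsilon_{i-1}+\hat\epsilon_i),\qquad
\hat s(K_k)=\hat\psi(K_k)-K_k\hat\epsilon_k .
\end{equation}
Let $\tilde\delta_*$ be the largest excess pseudo-likelihood per spin among these machines. No restriction is placed on their sizes or weights.

\begin{theorem}\label{th:entropy}
(a) For each machine,
\begin{equation}
0\le K(\epsilon-\hat\epsilon)\le\tilde\delta\cosh^2G .
\end{equation}
(b) For every $d$, $L$ and $k\le n$,
\begin{equation}
|\hat s(K_k)-s(K_k)|\le\tilde\delta_*(1+\ln k)\cosh^2G+d\tau/2 .
\end{equation}
(c) Let $d=2$, and fix $G$ and $0<K_-<K_c<K_+<G/4$, where $K_c=J/T_c$. Let $\Delta$ be a multiple of $\tau$ with
\[
\Delta\ge\max(\tilde\delta_*,1/L),\qquad \tau\le\Delta/\ln(1/\Delta),\qquad K_n\ge K_++\Delta .
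\]
Let $\hat K_c$ maximize $\hat\psi(K+\Delta)-2\hat\psi(K)+\hat\psi(K-\Delta)$ over the grid points in $[K_-,K_+]$. Then, for all sufficiently small $\Delta$,
\begin{equation}
|\hat K_c-K_c|\le C\Delta ,
\end{equation}
where $C$ depends only on $K_\pm$ and $G$.
\end{theorem}

The errors are linear in $\tilde\delta$, although $\tilde\delta$ is quadratic in small errors of the local fields. They do not deteriorate at the transition. At the $2d$ critical point, for instance, $G=4K_c$ gives $\cosh^2G=9$. Equation~(\ref{eq:copy}) shows that $\tilde\delta_*$ can be made arbitrarily small with $N/2$ hidden units. The entropy error can then be made arbitrarily small, and the error in $T_c$ is $O(1/L)$.

The estimators use the configurations, their temperatures, the cutoff $G$, and the fact that the interaction is pairwise with no external field. They require neither the matrix $A$, nor a partition function, nor samples from the RBM. If Eq.~(\ref{eq:est}) is averaged over $M$ independent held-out configurations, the range of its summand bounds the standard error of $K\hat\epsilon$ by $(2G+\sinh2G)/(4\sqrt M)$.

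\section{Conclusion}

We have shown that an RBM needs one hidden unit for every two spins to encode the Ising model with vanishing error per spin. For the visible energy this holds for all weights. For the likelihood and the pseudo-likelihood it holds for sparse weights on a weak dense background, where the required units must have localized filters. We have also replaced the pseudo-likelihood estimate of Ref.~\cite{gu}, which is biased even for a perfect machine, by estimates of the energy and entropy, and in $2d$ of $T_c$, that converge as the machine and the temperature grid improve and, for $T_c$, as the lattice grows.

Several limitations remain. We have not proved Theorem~\ref{th:loss} for completely arbitrary weights, and its constant $\delta_0$ is not explicit. Theorem~\ref{th:entropy} converts a small loss into accurate thermodynamics, but does not assert that contrastive divergence reaches a small loss. Its part (c) relies on the exact $2d$ solution. On lattices that are not bipartite, it would be interesting to learn whether the threshold is set by the vertex cover, the spectrum, or neither.

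\appendix

\section{Convexity and the visible energy}
\label{ap:energy}

\begin{lemma}\label{lem:u}
Let $V$ be a matrix with $N$ columns, and let $\sigma>0$. There is a vector $u$ supported on $X$ such that
\[
Vu=0,\qquad |u|_\infty\le1,\qquad |Au|_1\ge\tfrac12\sigma\,[\,n(\sigma)-\rank V\,].
\]
\end{lemma}

\begin{proof}
The positive eigenvalues of $A$ are the nonzero singular values of its block between $X$ and $Y$. Hence $|Au|\ge\sigma|u|$ on a subspace of $\mathbb R^X$ of dimension $n(\sigma)$. Its intersection with $\ker V$ has dimension $k\ge n(\sigma)-\rank V$.

Within this intersection, choose a vertex $u$ of the polytope defined by $|u|_\infty\le1$ and $|Au|_\infty\le\sigma$. Suppose that $k_1$ entries of $u$ equal $\pm1$ and $k_2$ entries of $Au$ equal $\pm\sigma$. At a vertex, $k_1+k_2\ge k$. Clearly $|Au|_1\ge\sigma k_2$. Also $|Au|_1\ge|Au|^2/\sigma\ge\sigma|u|^2\ge\sigma k_1$. Averaging the two bounds proves the claim.
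\end{proof}

To such a vector we associate the configuration
\begin{equation}
v_j=\operatorname{sgn}u_j\ \ (j\in X),\qquad v_j=\operatorname{sgn}(Au)_j\ \ (j\in Y),
\label{eq:test}
\end{equation}
with $\operatorname{sgn}0=1$. It satisfies $u^TAv=|Au|_1$.

\begin{proof}[Proof of Theorem~\ref{th:energy}]
Apply Lemma~\ref{lem:u} to $V=W$, and choose the sign of $u$ so that $b\cdot u\le0$. Form $v'$ from the configuration~(\ref{eq:test}) by flipping each $j\in X$ independently with probability $|u_j|$. Then $\E v'=v-2u$. By Jensen's inequality and $Wu=0$,
\[
\E F(v')\ge F(v-2u)=F(v)-2b\cdot u\ge F(v).
\]
Since $H$ is linear in the spins of $X$, we have $\E H(v')=H(v)-2K|Au|_1$. Therefore $\osc(F-H)\ge2K|Au|_1$, and Lemma~\ref{lem:u} gives the result.
\end{proof}

\section{Lower bound on the loss functions}
\label{ap:loss}

Suppose that Theorem~\ref{th:loss} is false. Then there is a sequence of machines of the stated form with $L\to\infty$, $\gamma=\max|R_{aj}|\to0$ and $\min(\delta,\tilde\delta)\to0$. Throughout this appendix, $C$ and the constants in $O(\cdot)$ depend only on $d,K,r,C_0$, unless a further dependence is shown by a subscript.

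Let $I_a$ be the support of row $a$ of $U$. By moving entries from $R$ to $U$, we may assume that $R_{aj}=0$ for $j\in I_a$. This preserves (i) and changes $\|R\|$ by at most $r\gamma$. Call two sites \emph{near}, $j\sim k$, if they coincide, are lattice neighbors, or lie in a common $I_a$. Each site has $O(1)$ near sites. We write
\[
\phi_a=\phi(z_a),\qquad t_a=\tanh z_a,\qquad \kappa_a=\phi''(z_a),\qquad e_j=g_j-\eta_j .
\]
Set $B_{aj}=1$ for $j\in I_a$, and $B_{aj}=R_{aj}^2$ otherwise. The row and column sums of $B$ are $O(1)$. By the Schur test, any matrix with entries $O(B_{aj})$ or $O((B^TB)_{jk})$ has norm $O(1)$.

\subsection{From the losses to the local fields}

\begin{lemma}\label{lem:M}
Let $M_{jk}(v)=\partial_j\partial_kF(v)$ for $j\not\sim k$, and $M_{jk}=0$ otherwise. Then $\|M(v)\|\le C$ for every $v$.
\end{lemma}

\begin{proof}
Taylor's theorem gives $\partial_jt_a=\kappa_aR_{aj}+O(B_{aj})$ for all $j$, and
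\begin{equation}
\partial_k\phi_a=R_{ak}t_a+O(R_{ak}^2)\qquad(k\notin I_a).
\label{eq:taylor}
\end{equation}
We claim that, for distinct $j,k$ not both in $I_a$,
\[
\partial_j\partial_k\phi_a=R_{ak}\partial_jt_a+R_{aj}\partial_kt_a-\kappa_aR_{aj}R_{ak}+O(B_{aj}B_{ak}).
\]
If $j\in I_a$, apply $\partial_j$ to Eq.~(\ref{eq:taylor}). The case $k\in I_a$ is symmetric. If neither is in $I_a$, the left side is $R_{aj}R_{ak}$ times the average of $\phi''(z_a+x+x')$, where $x$ and $x'$ are uniform on the intervals swept out by flipping $j$ and $k$. The claim then follows from
\[
\phi''(z+x+x')=\phi''(z+x)+\phi''(z+x')-\phi''(z)+O(|xx'|).
\]
Summing over $a$ shows that, on pairs $j\not\sim k$, $M$ agrees with a matrix of norm $O(1)$. Deleting $O(1)$ entries from each row and column keeps the norm $O(1)$.
\end{proof}

Define $D=N^{-1}\sum_j\langle(\tanh g_j-\tanh\eta_j)^2\rangle$.

\begin{lemma}\label{lem:D}
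$D\le2\tilde\delta$ and $D^2\le C\delta$. In particular, $D\to0$.
\end{lemma}

\begin{proof}
The first bound is Pinsker's inequality. For the second we use Chatterjee's method of concentration~\cite{chatterjee}. Put
\[
Q=\sum_jQ_j,\qquad Q_j=(v_j-\tanh g_j)(\tanh\eta_j-\tanh g_j),
\]
so that $\langle Q\rangle=ND$.

For $k\not\sim j$ we have $\partial_kQ_j=Q_j'M_{jk}+O(M_{jk}^2)$, where $Q_j'=O(1)$ is the derivative with respect to $g_j$. Each near pair contributes $O(1)$. Lemma~\ref{lem:M} thus gives $\sum_k|\partial_kQ|\le CN$ for every $v$.

Let $\E_\theta$ denote expectation under $p_\theta$, and let $t\ge0$. Conditioning on all spins but one,
\[
\frac{d}{dt}\E_\theta e^{tQ}
=\sum_j\E_\theta\!\left[(\tanh\eta_j-\tanh g_j)\sech^2\!g_j\;\partial_je^{tQ}\right]
\le4t\,\E_\theta\Big[e^{tQ}\sum_j|\partial_jQ|\Big].
\]
Here we used $|\partial_je^{tQ}|\le\frac t2|\partial_jQ|(e^{tQ_+}+e^{tQ_-})$ and $\sech^2g_j=4p_+p_-$, where $Q_\pm$ and $p_\pm$ are the values and conditional probabilities at $v_j=\pm1$. Hence $\ln\E_\theta e^{tQ}\le CNt^2$. The variational inequality $t\langle Q\rangle\le N\delta+\ln\E_\theta e^{tQ}$ gives $tD\le\delta+Ct^2$. Optimizing over $t$ completes the proof.
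\end{proof}

\subsection{The diffuse weights}

\begin{lemma}\label{lem:inert}
With $R_a$ the $a$th row of $R$, we have $\sum_a|R_a|^2\langle\kappa_a\rangle=o(N)$.
\end{lemma}

\begin{proof}
Condition on the spins of $Y$. The spins of $X$ are then independent, with means $m_j=\tanh\eta_j$ bounded away from $\pm1$. Let $\E$ denote their expectation. Call $j\in X$ \emph{good} if $\E(\tanh g_j-\tanh\eta_j)^2\le\sqrt D$. By Markov's inequality, the mean number of other sites of $X$ is at most $N\sqrt D$. The estimates below are uniform in the spins of $Y$.

\emph{Step 1: good sites.}
Let $\bar e_j$ be the conditional mean of $e_j$ given the spins near $j$. By Lemma~\ref{lem:M}, $\sum_{k\not\sim j}(\partial_ke_j)^2\le C$ pointwise. Apply the Poincar\'e inequality ${\rm Var}f\le\sum_k\E(\partial_kf)^2$, first to $e_j-\bar e_j$ and then to its square. This bounds the conditional fourth moment of $e_j-\bar e_j$ by $C$.

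At good sites, $e_j\to0$ in probability, uniformly in $j$. Each pattern of the near spins has probability bounded below, so Chebyshev's inequality forces $\max|\bar e_j|\le C$. Hence $\E e_j^4\le C$, and
\begin{equation}
\E e_j^2=o(1)\quad\text{uniformly over good }j.
\label{eq:L2}
\end{equation}

Write $z_a=z_a^0+\zeta_a$, with $\zeta_a=\sum_{j\in X}R_{aj}(v_j-m_j)$, and put $F^0=\sum_a\phi(z_a^0)$. The variable $z_a^0$ depends only on the spins in $I_a\cap X$. The difference $g_j-b_j-\partial_jF^0$ has two parts:
\begin{itemize}
\item The units with $j\in I_a$ contribute at most $\sum_{a:j\in I_a}|\zeta_a|$ in absolute value. This has conditional mean $O(1)$ given the near spins.
\item The other units contribute $\sum_{a:j\notin I_a}\partial_j\phi_a$. Flipping a near spin $k$ changes this by at most $2r\gamma+2\sum_a|R_{aj}R_{ak}|=O(1)$.
\end{itemize}
Since $\partial_jF^0$ depends only on near spins, taking conditional means gives
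\begin{equation}
\osc\partial_jF^0\le C\quad\text{for good }j.
\label{eq:osc}
\end{equation}

\emph{Step 2: polarizing along a filter.}
Fix $\Lambda\ge1$ and a hidden unit $o$. Let $w=w^o$ be the row $R_o$ restricted to the good sites. For $0\le\lambda\le\Lambda$, let $\E_\lambda$ be the product measure with means $m+\lambda w$, which exists once $\gamma$ is small. Note that $\frac{d}{d\lambda}\E_\lambda f=\sum_jw_j\E_\lambda\partial_jf$. Define
\[
\Phi_o(\lambda)=\E_\lambda F,\qquad \mathcal Tf=\frac1\Lambda\int_0^\Lambda f''(\lambda)\,d\lambda-f''(0).
\]

We have $\Phi_o'=w\cdot\eta+\E_\lambda[w\cdot e]$, and $w\cdot\eta$ is constant. The density of $\E_\lambda$ relative to $\E$ has second moment
\[
\prod_j\left[1+\frac{\lambda^2w_j^2}{1-m_j^2}\right]\le e^{C\lambda^2}.
\]
Its $\lambda$ derivative at zero has second moment $O(1)$. By the Cauchy--Schwarz inequality, $|\mathcal T\Phi_o|\le C_\Lambda[\E(w^o\cdot e)^2]^{1/2}$. Equation~(\ref{eq:L2}) gives $\sum_o\E(w^o\cdot e)^2\le\|R\|^2\sum_{j\ \rm good}\E e_j^2=o(N)$. Since $n_h\le C_0N$,
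\begin{equation}
\sum_o|\mathcal T\Phi_o|=o(N)\quad\text{for each fixed }\Lambda.
\label{eq:Tsmall}
\end{equation}

\emph{Step 3: the response of each unit.}
Up to an affine function of $\lambda$,
\[
\Phi_o=\E_\lambda F^0+\sum_a\Psi_a,\qquad \Psi_a=\E_\lambda[\phi(z_a)-\phi(z_a^0)].
\]
The third derivative of $\E_\lambda F^0$ involves only triples of mutually near good sites. By Eq.~(\ref{eq:osc}) it is $O(\gamma|w|^2)$, so $\mathcal T\E_\lambda F^0=O(\Lambda\gamma)$.

For the other terms, set
\[
\rho_a=R_a\cdot w,\qquad \nu_a^2=\sum_jB_{aj}w_j^2,\qquad q_a=|\rho_a|+\nu_a .
\]
Then $\sum_aq_a^2\le C$, $\nu_a\le C\gamma$ and $\sum_jB_{aj}|w_j|\le C\nu_a$. Under $\E_\lambda$, the variable $\zeta_a$ has mean $\lambda\rho_a$ and variance $O(1)$, and is independent of $z_a^0$.

Sum over the at most $2^r$ patterns $p$ on $I_a\cap X$. If $\pi_p(\lambda)$ is the probability of a pattern and $z_p$ is its value of $z_a^0$, then
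\[
\Psi_a=\sum_p\pi_p\chi_p,\qquad \chi_p(\lambda)=\E_\lambda\phi(z_p+\zeta_a)-\phi(z_p).
\]
For $k=1,2,3$ we have $|\pi_p^{(k)}|\le C\nu_a^k$, and we claim that
\begin{equation}
|\chi_p|\le C+\lambda|\rho_a|,\qquad |\chi_p^{(k)}|\le Cq_a^k,\qquad
\chi_p''=\rho_a^2\,\E_\lambda\phi''(z_p+\zeta_a)+O(\gamma).
\label{eq:chi}
\end{equation}
The first bound holds because $|\phi'|\le1$. The case $k=1$ follows from Eq.~(\ref{eq:taylor}). For the last formula, write
\[
\chi_p''=\sum_{j\ne l}w_jw_lR_{aj}R_{al}\left[\E_\lambda\phi''(z_p+\zeta_a)+O(\gamma)\right],
\]
and use $\sum_j|w_jR_{aj}|\le C$ and $\sum_jw_j^2R_{aj}^2\le C\gamma^2$.

For $k=2,3$ we use the representation
\[
\phi(z)=\ln2+\int_0^\infty\frac{1-\cos\omega z}{\omega\sinh(\pi\omega/2)}\,d\omega .
\]
The function $P(\lambda)=\E_\lambda\exp(i\omega\sum_{j\in X}R_{aj}v_j)$ is a polynomial. For complex $x$ it factors as $P(\lambda+x)=\prod_j(\alpha_j+x\beta_j)$, where
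\[
\alpha_j=\cos\omega R_{aj}+i(m_j+\lambda w_j)\sin\omega R_{aj},\qquad \beta_j=iw_j\sin\omega R_{aj}.
\]
Since $|\alpha_j|\le1$,
\[
|P(\lambda+x)|\le\exp\Big(|x|\,\Big|\sum_j\bar\alpha_j\beta_j\Big|+\tfrac12|x|^2\sum_j|\beta_j|^2\Big).
\]
Here $\sum_j\bar\alpha_j\beta_j=i\omega\rho_a+O(\omega^2\nu_a)$ and $\sum_j|\beta_j|^2\le\omega^2\nu_a^2$. Thus $|P(\lambda+x)|\le C$ on the circle $|x|=1/[(\omega+\omega^2)q_a]$. (If $q_a=0$, then $P$ is constant.) Cauchy's estimate gives $|P^{(k)}(\lambda)|\le C(\omega+\omega^2)^kq_a^k$. The integral over $\omega$ converges for $k=2,3$, which proves Eq.~(\ref{eq:chi}).

Two bounds follow from the product rule. If $\Lambda q_a\le1$, then $|\Psi_a'''|\le Cq_a^3$ on $[0,\Lambda]$, so
\begin{equation}
|\mathcal T\Psi_a|\le C\Lambda q_a^3 .
\label{eq:far}
\end{equation}
For every $a$, we have $\Psi_a''=\rho_a^2\E_\lambda\kappa_a+O_\Lambda(\gamma)$. Chebyshev's inequality and the decay of $\phi''$ give $\E_\lambda\phi''(z_p+\zeta_a)\le C/[1+(z_p+\lambda\rho_a)^2]$. Integrating over $\lambda$,
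\begin{equation}
\mathcal T\Psi_a\le C|\rho_a|/\Lambda-\rho_a^2\,\E\kappa_a+O_\Lambda(\gamma).
\label{eq:near}
\end{equation}

\emph{Step 4: averaging over scales.}
Use Eq.~(\ref{eq:near}) for $a=o$ and for the $O(\Lambda^2)$ units with $\Lambda q_a>1$. Use Eq.~(\ref{eq:far}) for all other units. Since $\rho_o=|w^o|^2$,
\[
|w^o|^4\,\E\kappa_o\le|\mathcal T\Phi_o|+\frac C\Lambda+C\sum_aq_a^2\min\Big(\Lambda q_a,\frac1{\Lambda q_a}\Big)+O_\Lambda(\gamma).
\]
Average over $\Lambda=2,4,\dots,2^\ell$. For each $a$, the minima sum to at most $4$. Summing over $o$ and using Eq.~(\ref{eq:Tsmall}), we obtain
\[
\frac1N\sum_o|w^o|^4\,\E\kappa_o\le\frac C\ell+o(1).
\]
As $\ell$ is arbitrary, the left side tends to zero. The Cauchy--Schwarz inequality and $\kappa_o\le1$ then give $\sum_o|w^o|^2\E\kappa_o=o(N)$.

Each site of $X$ that is not good adds at most $\|R\|^2$ to $\sum_o\sum_{j\in X}R_{oj}^2\E\kappa_o$. Averaging over the spins of $Y$ gives $\sum_o\sum_{j\in X}R_{oj}^2\langle\kappa_o\rangle=o(N)$. Exchanging the two sublattices completes the proof.
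\end{proof}

\subsection{Reduction to a sparse machine}

\begin{proof}[Proof of Theorem~\ref{th:loss}]
Draw $v^\circ$ from $p_K$, and mark quantities evaluated at $v^\circ$ with a circle. Freeze the diffuse weights into the biases:
\[
f(v)=b'\cdot v+\sum_a\phi\big((Uv)_a+(Rv^\circ)_a+c_a\big),\qquad b'=b+R^Tt^\circ .
\]
For any configuration $v$, let $v^{[j]}$ equal $v$ on the sites near $j$ and $v^\circ$ elsewhere. Then $\eta_j(v^{[j]})=\eta_j(v)$. We compare $g_j(v^{[j]})$ with $\partial_jf(v)$ unit by unit. Put $y_{aj}=2\sum_{k\sim j}|R_{ak}|=O(\gamma)$.
\begin{itemize}
\item If $j\in I_a$, the two arguments of $\phi$ differ by at most $y_{aj}$. There are at most $r$ such units.
\item If $j\notin I_a$ but $I_a$ contains a site near $j$, both contributions are $O(\gamma)$. There are $O(1)$ such units.
\item Otherwise, $z_a$ stays within $y_{aj}$ of $z_a^\circ$. Since $\phi''(z+x)\le e^{2|x|}\phi''(z)$, the unit contributes $R_{aj}t_a^\circ+O(\kappa_a^\circ|R_{aj}|y_{aj})$ to $g_j(v^{[j]})$.
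\end{itemize}
Consequently
\begin{equation}
\max_v|\partial_jf(v)-\eta_j(v)|\le\max_v|e_j(v^{[j]})|+C\gamma+C\sum_a\kappa_a^\circ|R_{aj}|y_{aj}.
\label{eq:local}
\end{equation}

Since $\sum_j|R_{aj}|y_{aj}\le C|R_a|^2$, Lemma~\ref{lem:inert} shows that the last term, summed over $j$, has mean $o(N)$. Resetting $O(1)$ spins changes a Boltzmann weight by a bounded factor. For fixed $\xi>0$, the probability that the first term on the right exceeds $\xi/2$ is therefore at most $Cp_K(|e_j|>\xi/2)$. These probabilities sum to at most $C_\xi ND=o(N)$. We can thus choose $v^\circ$ so that the left side of Eq.~(\ref{eq:local}) is at most $\xi$, except at $o(N)$ sites.

Apply Lemma~\ref{lem:u} to $U$, with one extra row imposing $u_j=0$ for each exceptional site. Let $v$ be the configuration~(\ref{eq:test}). Convexity along the edge that flips spin $j$ gives $v_j\partial_jf(v)\le v_j\nabla_jf(v)$, where $\nabla$ is the ordinary gradient. Multiply by $|u_j|$ and sum. Since $Uu=0$,
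\[
\sum_ju_j\partial_jf(v)\le u\cdot\nabla f(v)=u\cdot b' .
\]
The same argument at $-v$ gives $\sum_ju_j\partial_jf(-v)\ge u\cdot b'$. Subtracting, and using $|u|_1\le N/2$,
\[
0\ge u\cdot[\eta(v)-\eta(-v)]-\xi N=2K|Au|_1-\xi N\ge K\sigma\,[\,n(\sigma)-\alpha N-o(N)\,]-\xi N .
\]
By Eq.~(\ref{eq:half}), we can fix $\sigma$ with $\lim n(\sigma)/N>\alpha$. A sufficiently small $\xi$ then gives a contradiction.
\end{proof}

\section{Entropy and critical temperature}
\label{ap:entropy}

\begin{proof}[Proof of Theorem~\ref{th:entropy}(a,b)]
Condition on all spins but $j$, and put $m=\tanh\eta_j$. As functions of the predicted field $g$, the conditional pseudo-likelihood loss and the conditional mean of one quarter of the summand in Eq.~(\ref{eq:est}) are
\[
l(g)=\phi(g)-mg,\qquad y(g)=\tfrac12\left(mg+m\sinh g\cosh g-\sinh^2g\right).
\]
They satisfy $l'=\tanh g-m$ and $y'=-l'\cosh^2g$. Both $\eta_j$ and $\bar g_j$ lie in $[-G,G]$, and $l$ increases away from $\eta_j$. Integrating from $\eta_j$ to $\bar g_j$ gives
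\[
0\le y(\eta_j)-y(\bar g_j)\le[\,l(\bar g_j)-l(\eta_j)\,]\cosh^2G\le[\,l(g_j)-l(\eta_j)\,]\cosh^2G .
\]
Now $y(\eta_j)=m\eta_j/2$ and $\frac12\sum_j\langle v_j\eta_j\rangle=NK\epsilon$. Averaging proves (a).

Since $\epsilon$ is monotone, the trapezoidal rule on an interval $[K,K']$ of the grid errs by at most
\begin{equation}
\tau\,[\epsilon(K')-\epsilon(K)]/2\le d\tau/2 .
\label{eq:trap}
\end{equation}
By (a), replacing $\epsilon$ with $\hat\epsilon$ lowers the trapezoidal sum by an amount between $0$ and $\tilde\delta_*\cosh^2G\sum_{i\le k}1/i$. It raises $-K_k\epsilon(K_k)$ by an amount between $0$ and $\tilde\delta_*\cosh^2G$. The two changes have opposite signs, which proves (b).
\end{proof}

For (c) we use two exact results in $2d$. The first is Onsager's solution~\cite{onsager}. The limit $\psi_\infty$ of $\psi$ is continuously differentiable and, on compact subsets of $(0,\infty)$,
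\begin{equation}
\psi_\infty''(K)=-\frac8\pi\ln|K-K_c|+O(1).
\label{eq:onsager}
\end{equation}
The second is Kaufman's formula for the torus~\cite{kaufman,ferdinand},
\[
Z_K=\tfrac12(2\sinh2K)^{N/2}(Z_1+Z_2+Z_3+Z_4).
\]
Define $\Gamma(\omega)\ge0$ by $\cosh\Gamma=\cosh2K\coth2K-\cos\omega$. Then $Z_1$ and $Z_3$ are the products of $2\cosh(L\Gamma/2)$ over the $L$ odd and the $L$ even multiples of $\pi/L$ in $[0,2\pi)$, respectively. The terms $Z_2$ and $Z_4$ are the corresponding products with $\sinh$, up to the sign of $Z_4$.

\begin{proof}[Proof of Theorem~\ref{th:entropy}(c)]
We first show that $\psi-\psi_\infty=O(L^{-2})$ uniformly in $K$. Since $0\le Z_2\le Z_1$ and $|Z_4|\le Z_3$, the sum of the four terms lies between $Z_1$ and $2(Z_1+Z_3)$. Both $\ln Z_1$ and $\ln Z_3$ have the form
\[
\frac L2\sum_\omega\Gamma(\omega)+\sum_\omega\ln\left(1+e^{-L\Gamma(\omega)}\right).
\]
As $\cosh2K\coth2K\ge2$, we have $\sinh(\Gamma/2)\ge|\sin(\omega/2)|$. The second sum is therefore $O(1)$.

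The same inequality gives $|\Gamma'|\le1$. Moreover, $\Gamma'^2$ is a ratio of two quadratics in $\cos\omega$, so $\Gamma'$ has a bounded number of monotone pieces and uniformly bounded variation. The $k$th Fourier coefficient of $\Gamma$ is then $O(k^{-2})$. Hence the first term equals $\frac{L^2}{4\pi}\int_0^{2\pi}\Gamma\,d\omega+O(1)$ for both sets of $\omega$. This proves the uniform estimate.

Write $\mathcal Df(K)=[f(K+\Delta)-2f(K)+f(K-\Delta)]/\Delta^2$. The quantity $\mathcal D\psi_\infty$ is an average of $\psi_\infty''$ with a triangular weight. Equation~(\ref{eq:onsager}) and $\Delta\ge1/L$ give
\begin{equation}
\mathcal D\psi(K)=-\frac8\pi\ln\left(|K-K_c|+\Delta\right)+O(1).
\label{eq:peak}
\end{equation}
By convexity of $\psi$,
\[
\epsilon(K+\Delta)-\epsilon(K-\Delta)\le\Delta\left[\mathcal D\psi(K-\Delta)+\mathcal D\psi(K)+\mathcal D\psi(K+\Delta)\right]=O\big(\Delta\ln(1/\Delta)\big).
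\]
By Eq.~(\ref{eq:trap}), the quadrature error in $\mathcal D\hat\psi$ is $O(\tau\Delta^{-1}\ln(1/\Delta))=O(1)$. By (a), the error from the machines is $O(\tilde\delta_*/\Delta)=O(1)$. Thus Eq.~(\ref{eq:peak}) also holds for $\hat\psi$ on the grid. Comparing $\hat K_c$ with the grid point nearest to $K_c$ gives $\ln(|\hat K_c-K_c|+\Delta)\le\ln(2\Delta)+O(1)$, as required.
\end{proof}

Finally, we evaluate the critical entropies quoted in Sec.~\ref{sec:result}. Onsager's solution gives
\[
s=\tfrac12\ln2+2\mathcal G/\pi-\sqrt2K_c=0.3065,
\]
where $\mathcal G$ is Catalan's constant. For $\tilde s$ we follow Ref.~\cite{vanenter} and use local correlations. At $T_c$, the spin correlations at separations $(1,0)$, $(1,1)$ and $(2,0)$ are $1/\sqrt2$, $2/\pi$ and $1-4/\pi^2$~\cite{mccoy}. Let $x=(Av)_j$, and let $P_k$ be the probability that $|x|=k$. The moments $\langle x^2\rangle$ and $\langle x\tanh K_cx\rangle=\langle xv_j\rangle$ give
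\[
P_2+4P_4=2+4/\pi-4/\pi^2,\qquad P_2+\tfrac83P_4=2 .
\]
Hence $(P_0,P_2,P_4)=(0.0849,\,0.2641,\,0.6510)$, and
\[
\tilde s=\sum_kP_k\left[\phi(kK_c)-kK_c\tanh kK_c\right]=0.2534 .
\]

\begin{thebibliography}{99}
\bibitem{carleo} G. Carleo \emph{et al.}, Rev. Mod. Phys. \textbf{91}, 045002 (2019).
\bibitem{smolensky} P. Smolensky, in \emph{Parallel Distributed Processing}, Vol.~1 (MIT Press, 1986).
\bibitem{torlai} G. Torlai and R. G. Melko, Phys. Rev. B \textbf{94}, 165134 (2016).
\bibitem{morningstar} A. Morningstar and R. G. Melko, J. Mach. Learn. Res. \textbf{18}(163), 1 (2018).
\bibitem{cossu} G. Cossu \emph{et al.}, Machine learning determination of dynamical parameters: The Ising model case, arXiv:1810.11503.
\bibitem{harsh} M. Harsh, J. Tubiana, S. Cocco, and R. Monasson, J. Phys. A \textbf{53}, 174002 (2020); arXiv:1912.12942.
\bibitem{gu} J. Gu and K. Zhang, Thermodynamics of the Ising model encoded in restricted Boltzmann machines, arXiv:2210.06203.
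\bibitem{montufar} G. Mont\'ufar and J. Rauh, Hierarchical models as marginals of hierarchical models, arXiv:1508.03606.
\bibitem{pei} M. Y. Pei and S. R. Clark, Compact neural-network quantum state representations of Jastrow and stabilizer states, arXiv:2103.09146.
\bibitem{khoo} Y. Khoo and J. Pan, Understanding gradient dynamics of restricted Boltzmann machines for variational inference, arXiv:2612.05267.
\bibitem{deng} D.-L. Deng, X. Li, and S. Das Sarma, Phys. Rev. X \textbf{7}, 021021 (2017).
\bibitem{chen} J. Chen, S. Cheng, H. Xie, L. Wang, and T. Xiang, Phys. Rev. B \textbf{97}, 085104 (2018).
\bibitem{bulso} N. Bulso and Y. Roudi, Restricted Boltzmann machines as models of interacting variables, arXiv:2103.15917.
\bibitem{martens} J. Martens, A. Chattopadhyay, T. Pitassi, and R. Zemel, in \emph{Advances in Neural Information Processing Systems} \textbf{26} (2013).
\bibitem{reinhart} T. Reinhart and G. De les Coves, Going deep, reaching further: What can Boltzmann machines efficiently represent?, arXiv:2610.39731.
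\bibitem{wu} D. Wu, L. Wang, and P. Zhang, Phys. Rev. Lett. \textbf{122}, 080602 (2019).
\bibitem{janik} R. A. Janik, Entropy from machine learning, arXiv:1909.10831.
\bibitem{foresti} A. Foresti, G. Franzese, and P. Michiardi, Information estimation with discrete diffusion, arXiv:2610.23404.
\bibitem{pratpou} A. Prat Pou, E. Romero, J. Mart\'i, and F. Mazzanti, Characterization of phase transitions with the annealed importance sampling algorithm, arXiv:2610.41500.
\bibitem{verdu} S. Verd\'u and T. Weissman, IEEE Trans. Inf. Theory \textbf{54}, 5030 (2008).
\bibitem{vanenter} A. van Enter and E. Verbitskiy, Erasure entropies and Gibbs measures, arXiv:1001.3122.
\bibitem{besag} J. Besag, The Statistician \textbf{24}, 179 (1975).
\bibitem{nwj} X. Nguyen, M. J. Wainwright, and M. I. Jordan, IEEE Trans. Inf. Theory \textbf{56}, 5847 (2010).
\bibitem{vuffray} M. Vuffray, S. Misra, A. Y. Lokhov, and M. Chertkov, in \emph{Advances in Neural Information Processing Systems} \textbf{29} (2016).
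\bibitem{chatterjee} S. Chatterjee, Probab. Theory Relat. Fields \textbf{138}, 305 (2007).
\bibitem{onsager} L. Onsager, Phys. Rev. \textbf{65}, 117 (1944).
\bibitem{kaufman} B. Kaufman, Phys. Rev. \textbf{76}, 1232 (1949).
\bibitem{ferdinand} A. E. Ferdinand and M. E. Fisher, Phys. Rev. \textbf{185}, 832 (1969).
\bibitem{mccoy} B. M. McCoy and T. T. Wu, \emph{The Two-Dimensional Ising Model} (Harvard University Press, 1973).
\end{thebibliography}

\end{document}
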